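\documentclass{amsart}

\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand \Z{{\mathbb Z}}

\begin{document}

\title[The Macdonald groups in one parameter]{A short determination of the structure of the Macdonald groups in one parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Montoya Ocampo and Szechtman on the order, nilpotency class, and exponent of
$G(\alpha)=\langle A,B\,|\, A^{[A,B]}=A^\alpha,\, B^{[B,A]}=B^\alpha\rangle$, and we recover its lower and upper central series.
A single construction, which starts from the derived subgroup, handles all primes and both signs of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

The groups
$$
G=G(\alpha)=\langle A,B\,|\, A^{[A,B]}=A^\alpha,\, B^{[B,A]}=B^\alpha\rangle,\quad \alpha\in\Z,
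$$
belong to a two-parameter family introduced by Macdonald \cite{M} in 1962. Since $G(0)$ and $G(2)$ are trivial and $G(1)$ is the integral Heisenberg group, we take $\alpha\notin\{0,1,2\}$ throughout. Macdonald proved that $G$ is then finite and that its order has the same prime factors as $\alpha-1$. He also asserted that $G$ is nilpotent, giving details when $\gcd(\alpha-1,6)=1$.

Montoya Ocampo and Szechtman \cite{MS} completed the proof of nilpotence and found the order, class, exponent, and central series of $G$. They work with one Sylow subgroup at a time and distinguish three cases: a generic one, $p=2$, and $p=3$ with $\alpha\equiv 7\pmod 9$. Their hardest step is to show that the upper bound for the order is attained. This takes three separate towers of cyclic extensions, ten extensions in all. Szechtman \cite{Sz} carried the method over to two parameters, and Previtali and Szechtman \cite{PS} applied the results to the Wamsley groups. We know of no determination of $|G|$ other than those in \cite{MS,Sz}.

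Our purpose is to give a simpler proof of the main result of \cite{MS}, which is Theorem \ref{main} below. We use no result from the papers just mentioned. There are three simplifications.

First, we construct $G$ in one piece. Its derived subgroup $K$ has a presentation of the same shape for every $\alpha$, and the exceptional behavior of the primes 2 and 3 is absorbed into two constants. Only one automorphism of $K$ needs real checking, because the action of $B$ is the mirror image of that of $A$. We extend $K$ by $\Z^2$ and then factor out two central elements. In this way we never have to compute high powers of the actions of $A$ and $B$, as the towers of \cite{MS} require.

Secondly, the construction displays the lower central series. Nilpotence and the class are read off a short table of commutators, and the exponent comes from a single power formula.

Thirdly, all the arithmetic reduces to one proposition about one sequence in $\Z[1/\alpha]$, valid for either sign of $\alpha$.

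Several ideas are borrowed. The formula for $[A^n,B]$, the comparison of $[A^\alpha,B]$ with $[A,B^\alpha]$, and the factorization of $G$ into three cyclic subgroups go back to \cite{M}. So does the restriction on the primes dividing $|G|$ \cite[Section 4]{M}, which we prove by a brief counting argument. From \cite{MS} we take the use of $\alpha^2$ alongside $\alpha$, the plan of matching an upper bound with a model built by extensions, and the use of normal forms in quotients to find the upper central series.

Section \ref{sval} contains the arithmetic and Section \ref{sup} the upper bound for $|G|$. The model is built in the appendix, which depends only on Section \ref{sval}, and its consequences are listed in Section \ref{sord}. Sections \ref{sser} and \ref{sexp} treat the central series and the exponent, and Section \ref{smain} collects the results.

As for notation, maps are composed from left to right, and $[g,h]=g^{-1}h^{-1}gh$, $g^h=h^{-1}gh$, ${}^hg=hgh^{-1}$. The terms of the lower and upper central series are denoted by $\gamma_i$ and $Z_i$, and $v_p$ is the $p$-adic valuation. We put $C=[A,B]$, and write $\theta$ for the automorphism of $G$ that interchanges $A$ and $B$, and so inverts $C$.

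\section{Valuation calculations}\label{sval}

The following notation is fixed for the whole paper:
$$
q=\alpha-1,\quad \eta=\gcd(2,q),\quad
\epsilon=\begin{cases}3&\text{if }\alpha\equiv 7\pmod 9,\\ 1&\text{otherwise},\end{cases}
\quad L=\frac{\epsilon q}{\eta},\quad M=qL.
$$
The integers $q$ and $L$ may be negative. The positive integer $M$ has the same prime factors as $q$. Note that $\epsilon\eta\mid q$ and $M\mid q^3$.

Let $\beta=1/\alpha$ and $R=\Z[\beta]$, so that $\beta-1=-q\beta$. For $n\in\Z$ define elements of $R$ by
$$
s_n=\frac{\beta^n-1}{\beta-1},\qquad \delta_n=s_n-n,\qquad \delta=\delta_\alpha.
$$
The definitions give at once
\begin{equation}\label{ids}
\beta^{n-1}=1-(n-1)q-q\delta_n,\qquad \delta_{n+1}=\delta_n-q\beta s_n,\qquad \beta s_q=q+\delta.
\end{equation}
The binomial expansion, which is valid modulo any power of $q$ for negative exponents too, gives
\begin{equation}\label{bin}
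\delta_n\equiv-\binom n2 q\beta+\binom n3 q^2\beta^2\pmod{q^3},
\end{equation}
\begin{equation}\label{bin2}
\alpha^n\equiv 1+nq\pmod M\quad\text{if }\epsilon\mid n.
\end{equation}

\begin{prop}\label{arith}
The ideal of $R$ generated by all $\delta_n$, with $n=\alpha^k$ and $k\geq 0$, contains $M$. Moreover, $\delta\in MR$, and $v_2(\delta)=v_2(M)$ if $q$ is even.
\end{prop}

\begin{proof}
We have $\delta_{\alpha^2}<0$ if $|\alpha|\geq 2$, and $\delta=2$ if $\alpha=-1$. So the ideal is $mR$ for some positive integer $m$ prime to $\alpha$.

Suppose that a prime $p$ divides $m$ but not $q$, and let $d$ be the order of $\alpha$ modulo $p$. Then
$$
\beta^{\alpha^k}-1\equiv \alpha^k(\beta-1)\pmod p,\quad k\geq 0.
$$
The right side takes $d$ nonzero values modulo $p$, while the left side takes at most $d-1$ nonzero values. This is absurd, so every prime factor of $m$ divides $q$.

Now let $p$ be a prime factor of $q$. Taking $n=\alpha$ in (\ref{bin}) and using $\beta(q-1)=2q\beta-1$, we obtain
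$$
\delta\equiv-\frac{q^2(q+3)}{6}+\frac{\beta q^4}{3}\pmod{q^3},\quad\text{whence}\quad
v_p\Big(\delta+\frac{q^2(q+3)}{6}\Big)\geq 3v_p(q).
$$
Unless $p=\epsilon=3$, we have $v_p(q^2(q+3)/6)=v_p(M)<3v_p(q)$, and therefore $v_p(m)\leq v_p(\delta)=v_p(M)$.

If $p=\epsilon=3$, then $v_3(q)=1$ and $9\mid q+3$, so $v_3(\delta)\geq 3=v_3(M)$. It remains to exclude $81\mid m$. If $81\mid m$, the first identity of (\ref{ids}), with $n=\alpha$ and $n=\alpha^2=1+q(q+2)$, gives
$$
(1-q^2)^{q+2}\equiv\beta^{q(q+2)}\equiv 1-(q+2)q^2\pmod{3^5}.
$$
Expanding the left side shows that $3^5$ divides $\binom{q+2}{2}q^4$, whose $3$-adic valuation is 4. This contradiction completes the proof.
\end{proof}

The ring $R$ will serve as a ring of exponents. Let $g,h$ be elements of a group such that $g^h=g^\alpha$. The rule $g^{i\beta^k}=h^kg^ih^{-k}$ defines a homomorphism $t\mapsto g^t$ on the additive group of $R$. It satisfies $(g^t)^h=g^{\alpha t}$, and hence, by induction on $n$ in both directions,
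\begin{equation}\label{pow}
(g^th)^n=g^{ts_n}h^n,\quad t\in R,\ n\in\Z.
\end{equation}
If $g$ has finite order, then this order is prime to $\alpha$ and $g^t$ is an ordinary power of~$g$.

\section{An upper bound for the order of $G$}\label{sup}

We apply the last paragraph to the pairs $(A,C)$ and $(B,C^{-1})$. Since $A^B=AC$, formula (\ref{pow}) and the automorphism $\theta$ yield
\begin{equation}\label{com}
[A^n,B]=A^{\delta_n}C^n,\qquad [A,B^n]=C^nB^{-\delta_n},\qquad n\in\Z.
\end{equation}

\begin{prop}\label{upper}
We have $A^M=B^{-M}\in Z(G)$ and $A^{qM}=1$. Every element of $G$ has the form
\begin{equation}\label{nf}
B^jC^kA^i,\quad 0\leq j,k<M,\quad 0\leq i<|q|M.
\end{equation}
In particular, $|G|\leq |q|M^3$.
\end{prop}

\begin{proof}
Let $I=\{t\in R\,|\,A^t=B^{-t}\}$, an additive subgroup of $R$. If $t\in I$, then $A^t$ commutes with $A$ and $B$, so it is central. Conjugating by $C^{\pm1}$ gives $A^{qt}=1$ and $A^{\beta t}=A^t=B^{-t}=B^{-\beta t}$. Thus $I$ is an ideal.

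Let $n=\alpha^k$ with $k\geq 0$. Conjugation by $C^k$ sends $A$ to $A^n$ and $B^n$ to $B$, so $[A^n,B]=[A,B^n]^{C^k}$. By (\ref{com}), this says that
$$
A^{\delta_n}=C^{n-k}B^{-\delta_n}C^{k-n}.
$$
The left side commutes with $A$ and the right side with $B$. So this element is central, and equals its conjugate $B^{-\delta_n}$. Hence $\delta_n\in I$, and Proposition \ref{arith} gives $M\in I$. This proves the first statement.

As $A$ and $B$ have finite order, $C$ normalizes $\langle A\rangle$ and $\langle B\rangle$. Therefore
$$
S=\langle B\rangle\langle C\rangle\langle A\rangle=\langle B,C\rangle\langle A,C\rangle.
$$
Clearly $SA\subseteq S$, and $SB\subseteq S$ because $A^iB=B(AC)^i$. Thus $S=G$. Finally, $B^M=A^{-M}$ is central, and $C^M\in\langle A\rangle$ by (\ref{com}) with $n=M$, so the exponents can be reduced as in (\ref{nf}).
\end{proof}

\section{Order and basic properties of $G$}\label{sord}

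We set
$$
x=A^q,\quad y=B^q,\quad w=[x,y],\quad z=A^\delta,\quad u=x^{q^2}.
$$
Since $M$ divides $\delta$ and $q^3$, the elements $z$ and $u$ lie in the central subgroup $\langle A^M\rangle$. Thus $z^q=1$, and $\theta$ inverts $z$, $u$, and $w$.

\begin{theorem}\label{order}
(a) The order of $G$ is $|q|M^3$, and that of $A$ is $|q|M$.

(b) We have $w^\epsilon=1$, $w=uC^{q^2}$, $C^M=z^{-L}$, and
$$
C^A=Cx^{-1},\qquad (C^q)^A=x^{-q}C^q,\qquad x^B=zx^\alpha C^q.
$$

(c) The derived subgroup of $T=\langle x,y,C^{q/\eta}\rangle$ is central in $T$ and has exponent dividing $\epsilon$.
\end{theorem}

\begin{proof}
Theorem \ref{model} provides an image of $G$ with all of these properties. By Proposition \ref{upper}, this image is isomorphic to $G$ under the quotient map.
\end{proof}

In particular, the expression (\ref{nf}) is unique, $x$ has order $M$, and $u$ has order $\epsilon$. By (c), the elements $x^q$ and $y^q$ are central in $T$. Also, the identity $(gh)^n=g^nh^n[h,g]^{\binom n2}$, valid in groups of class at most 2, shows that raising to the power $q$ or $M$ is an endomorphism of $T$.

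\section{Lower and upper central series of $G$}\label{sser}

\begin{theorem}\label{lower}
We have $\gamma_8(G)=1$ and
$$
\gamma_2(G)=\langle x,y,C\rangle,\quad \gamma_3(G)=\langle x,y,C^q\rangle,\quad \gamma_4(G)=\langle x^q,y^q,zC^q\rangle,
$$
$$
\gamma_5(G)=\langle x^q,y^q,w\rangle,\quad \gamma_6(G)=\langle u,w\rangle,\quad \gamma_7(G)=\langle u\rangle.
$$
The class of $G$ is $7$ if $\epsilon=3$, is $3$ if $|q|=2$, and is $5$ otherwise.
\end{theorem}

\begin{proof}
By Theorem \ref{order}, we have
$$
(x^q)^B=(zx^\alpha C^q)^q=x^qw,\qquad (C^{q^2})^A=(x^{-q}C^q)^q=u^{-1}C^{q^2}.
$$
These formulas, Theorem \ref{order}(b), and their images under $\theta$ give the following table.
$$
\begin{array}{c|c|c|c}
i& g&[g,A]&[g,B]\\ \hline
1&A,\ B&1,\ C^{-1}&C,\ 1\\
2&C&x^{-1}&y^{\beta}\\
3&x,\ y&1,\ y^q(zC^q)^{-1}&x^q(zC^q),\ 1\\
4&zC^q&x^{-q}&y^q\\
5&x^q,\ y^q&1,\ w^{-1}&w,\ 1\\
6&w&u^{-1}&u^{-1}\\
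7&u&1&1
\end{array}
$$
Let $\Gamma_i$ be generated by the elements $g$ in rows $i,\dots,7$, with $\Gamma_i=1$ for $i\geq 8$. The commutators in row $i$ lie in $\Gamma_{i+1}$, and together with $\Gamma_{i+2}$ they generate $\Gamma_{i+1}$. By descending induction, $\Gamma_i$ is normal and $[\Gamma_i,G]=\Gamma_{i+1}$. As $\Gamma_1=G$, it follows that $\gamma_i(G)=\Gamma_i$. The stated generators suffice because $z\in\langle x\rangle$, $u\in\langle x^q\rangle$, and $w=u(zC^q)^q$.

If $\epsilon=3$, then $u\neq 1$ and the class is 7. If $\epsilon=1$, then $u=w=1$ and $\gamma_5(G)=\langle x^q,y^q\rangle$. This is nontrivial unless $M\mid q$, that is, unless $|q|=2$. In that case $M=2$, $L=\pm1$, and $C^2=z=z^{-1}$, so $\gamma_4(G)=1$, while $1\neq x\in\gamma_3(G)$.
\end{proof}

The upper central series is not needed for Theorem \ref{main}, but it can be found quickly. As $G$ is nilpotent, it suffices to treat the Sylow $p$-subgroup $J$ for each prime $p\mid q$. We view $J$ as a quotient of $G$ and keep the names $A,B,C$ in $J$ and its quotients. Let $r$ and $M_p$ be the largest powers of $p$ dividing $q$ and $M$. For powers $e,f$ of $p$, put $N(e,f)=\langle A^e,B^e,C^f\rangle\leq J$.

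\begin{theorem}\label{ucs}
The groups $Z_1(J),Z_2(J),\dots,J$ are the groups $N(e,f)$, where $(e,f)$ runs through the appropriate list:
$$
\begin{array}{ll}
(r^2,r^2),\ (r^2,r),\ (r,r),\ (r,1),\ (1,1)&\text{if }p\neq 2\text{ and }p\neq\epsilon,\\
(27,27),\ (27,9),\ (9,9),\ (9,3),\ (3,3),\ (3,1),\ (1,1)&\text{if }p=\epsilon=3,\\
(r^2/2,r^2/2),\ (r^2/2,r/2),\ (r,r/2),\ (r/2,1),\ (1,1)&\text{if }p=2<r,\\
(2,2),\ (2,1),\ (1,1)&\text{if }r=2.
\end{array}
$$
\end{theorem}

\begin{proof}
Call $(e,f)$ \emph{good} if $N(e,f)$ is normal of index $e^2f$ in $J$. Each list starts with $(M_p,M_p)$. This pair is good, since $|J|=rM_p^3$ and $N(M_p,M_p)=\langle A^{M_p}\rangle$ is central of order $r$.

Let $(e,f)$ be good and put $Q=J/N(e,f)$. By counting, each element of $Q$ is uniquely of the form $B^jC^kA^i$, with $i,j$ taken modulo $e$ and $k$ modulo $f$. Suppose such an element is central. Then $A^i$ normalizes $\langle B\rangle$, so (\ref{com}) gives $[A^i,B]\in\langle B\rangle\cap\langle A,C\rangle=1$. Hence $A^i$ is central. By symmetry so is $B^j$, and therefore so is $C^k$.

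Consequently the preimage of $Z(Q)$ is $N(e',f')$, where $e'$ and $f'$ are the orders of $A$ and $C$ modulo $Z(Q)$, and $(e',f')$ is good. Here $f'$ is the order of $\alpha$ modulo $e$. By (\ref{com}), $e'$ is the least power $n$ of $p$ such that $f\mid n$ and $e\mid\delta_n$.

For every $e$ dividing $rM_p$, the order of $\alpha$ modulo $e$ is $\max(1,e/r)$. This is standard if $r>2$, and if $r=2$ then $rM_p=4$. As for $e'$, it equals $f$ when $e=f$ or $e\mid r$. By (\ref{bin}), it also equals $f$ for the pair $(r^2,r)$ with $p$ odd, and for $(27,9)$. The only remaining pair is $(r^2/2,r/2)$ with $p=2<r$. Here $e\mid\delta_n$ means that $r/2$ divides $\binom n2$, so $e'=r$. Thus $(e,f)\mapsto(e',f')$ takes each listed pair to the next.

It remains to identify $Z(J)$. It contains $N(M_p,M_p)$, and by the first step of the recursion it lies in $\langle C\rangle N(M_p,M_p)$. Since $A$ has order $rM_p$ in $J$, the element $C^k$ commutes with $A$ only if $M_p\mid k$. Hence $Z(J)=N(M_p,M_p)$.
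\end{proof}

\section{Exponent of $G$}\label{sexp}

\begin{prop}\label{exp}
The exponent of $G$ is $2|q|M$ if $q\equiv 2\pmod 4$, and $|q|M$ otherwise.
\end{prop}

\begin{proof}
Write $g\in G$ as $A^iB^jh$ with $h\in\gamma_2(G)$. Modulo $\gamma_3(G)=\langle x,y,C^q\rangle$, the group $G$ has class at most 2, so
$$
g^q\in C^{-ij\binom q2}\gamma_3(G)\subseteq T.
$$
Raising to the power $M$ is an endomorphism of $T$, and it kills $x$, $y$, and $C^q$, the last because $C^{qM}=z^{-qL}=1$. Hence
$$
g^{qM}=C^{-Mij\binom q2}=(z^L)^{ij\binom q2}.
$$
Now $z^L$ has order $\eta$. Indeed, $z^{\eta L}=z^{\epsilon q}=1$, and if $\eta=2$ then $z^L=A^{\delta L}\neq 1$, since $v_2(\delta L)=v_2(qM)-1$ by Proposition \ref{arith}.

Thus $g^{qM}=1$ for all $g$, unless $q$ is even and $\binom q2$ is odd, that is, unless $q\equiv2\pmod 4$. In that case $g^{2qM}=1$ for all $g$, and $(AB)^{qM}\neq 1$. As $A$ has order $|q|M$, the result follows.
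\end{proof}

\section{Order, nilpotency class, and exponent of $G(\alpha)$}\label{smain}

We can now state the main theorem of \cite{MS}. In the terminology used there, $\alpha$ is 3-admissible exactly when $\alpha\not\equiv7\pmod 9$.

\begin{theorem}\label{main}
Let $\alpha\in\Z\setminus\{0,1,2\}$. Put $\epsilon=3$ if $\alpha\equiv 7\pmod 9$, and $\epsilon=1$ otherwise. Then $G(\alpha)$ is a finite nilpotent group with the following invariants.

(a) Its class is $3$ if $\alpha\in\{-1,3\}$, is $7$ if $\alpha\equiv7\pmod 9$, and is $5$ otherwise.

(b) Its order is $\epsilon^3|\alpha-1|^7$ if $\alpha$ is even, and $\epsilon^3|\alpha-1|^7/8$ if $\alpha$ is odd.

(c) Its exponent is $\epsilon|\alpha-1|^3/2$ if $\alpha\equiv1\pmod 4$, and $\epsilon|\alpha-1|^3$ otherwise.
\end{theorem}

\begin{proof}
Substitute $q=\alpha-1$ and $M=\epsilon q^2/\eta$ in Theorems \ref{order} and \ref{lower} and in Proposition \ref{exp}.
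\end{proof}

\section{Appendix}

Here we build the model of $G$ used in Section \ref{sord}. The letters $x,y,w,z,u,T$ are defined afresh, and only Section \ref{sval} is used.

\begin{theorem}\label{model}
There is a group $H=\langle a,b\rangle$ in which $a,b$ satisfy the defining relations of $G$, and for which all statements of Theorem \ref{order} hold with $H,a,b,[a,b]$ in place of $G,A,B,C$.
\end{theorem}

\begin{proof}
\emph{Step 1: the group $K$.} Let $U$ be generated by $x,y$ subject to
\begin{equation}\label{relU}
[x,w]=[y,w]=w^\epsilon=1,\quad x^M=1,\quad x^Ly^L=1,\qquad\text{where }w=[x,y].
\end{equation}
In the integral Heisenberg group modulo $\langle w^\epsilon\rangle$, the elements $x^M$ and $x^Ly^L$ are central, because $\epsilon\mid L$. They are independent modulo $\langle w\rangle$, so they generate a subgroup meeting $\langle w\rangle$ trivially. Hence $|U|=\epsilon M|L|$, and $x$ and $y$ have order $M$. The subgroup $\langle x^L\rangle$ is central of order $|q|$. It contains $u=x^{q^2}$ and, by Proposition \ref{arith}, also $z=x^{\delta/q}$. We have $u^\epsilon=z^q=z^{\eta L}=1$.

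The assignment $x\mapsto x^\alpha$, $y\mapsto y^\beta$ defines an automorphism of $U$ fixing $w$ and $x^L$. By (\ref{bin2}), its order divides $M/\epsilon$. Extend $U$ by an infinite cyclic group $\langle c\rangle$ acting through this automorphism, and factor out the central element $c^{M/\epsilon}c_0^{-1}$, where $c_0=(wu^{-1})^\eta z^L$. The resulting group $K$ contains $U$ and has order $M^2|L|$.

Since $c_0^\eta=wu^{-1}$, $c_0^\epsilon=z^{-L}$, and $\gcd(\epsilon,\eta)=1$, the relation $c^{M/\epsilon}=c_0$ is equivalent to the last two of the relations
\begin{equation}\label{relK}
x^c=x^\alpha,\qquad {}^cy=y^\alpha,\qquad w=uc^{q^2},\qquad c^M=z^{-L}.
\end{equation}
Thus (\ref{relU}) and (\ref{relK}) are defining relations for $K$. The elements $w,z,u$ are central in $K$. The assignment $x\leftrightarrow y$, $c\mapsto c^{-1}$ inverts $w,z,u$ and preserves the relations, so it defines an automorphism $\theta$ of $K$.

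Let $T=\langle x,y,c^{q/\eta}\rangle$. By (\ref{bin2}),
$$
[x,c^{q/\eta}]=x^{M/\epsilon}\in\langle u\rangle,\qquad [x,c^q]=u.
$$
Applying $\theta$ as well, we see that $[T,T]\leq\langle u,w\rangle$, a central subgroup of exponent dividing $\epsilon$. It follows that
\begin{equation}\label{hom}
(gh)^n=g^nh^n\quad\text{for }g,h\in T\text{ and }n\in\{q,L,\alpha\},
\end{equation}
since $\epsilon$ divides $\binom n2$ for these $n$. Moreover, $cx^{-1}=x^{-\beta}c$ and $\beta s_q=q+\delta\equiv q\pmod M$, so (\ref{pow}) gives
\begin{equation}\label{cq}
(cx^{-1})^n=x^{-\beta s_n}c^n,\qquad (cx^{-1})^q=x^{-q}c^q.
\end{equation}

\medskip
\emph{Step 2: two automorphisms of $K$.} We claim that
$$
\sigma:\quad x\mapsto x,\qquad y\mapsto y_1=z^{-1}y^\alpha c^{-q},\qquad c\mapsto c_1=cx^{-1}
$$
preserves the relations of $K$. Clearly $x^{c_1}=x^\alpha$. The commutator $[x,y_1]=w^\alpha u^{-1}=wu^{-1}=c^{q^2}$ is central of order dividing $\epsilon$. The remaining four relations follow from (\ref{hom}) and (\ref{cq}):
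\begin{align*}
y_1^L&=z^{-L}y^{\alpha L}c^{-M}=y^L,\\
{}^{c_1}y_1&={}^c(y_1[y_1,x])=z^{-1}y^{\alpha^2}c^{-q}c^{-q^2}=y_1^\alpha,\\
uc_1^{q^2}&=u(x^{-q}c^q)^q=c^{q^2}=[x,y_1],\\
c_1^M&=(x^{-q}c^q)^L=c^M.
\end{align*}
So $\sigma$ is an endomorphism of the finite group $K$. Its image contains $x$, $c$, and $y^\alpha$, so it is an automorphism. Its mirror image $\tau=\theta\sigma\theta$ is given by
$$
\tau:\quad x\mapsto zx^\alpha c^q,\qquad y\mapsto y,\qquad c\mapsto yc.
$$
Let $\iota$ be the inner automorphism $g\mapsto g^c$. We claim that $\sigma\tau=\tau\sigma\iota$. Indeed,
\begin{align*}
x^{\tau\sigma\iota}&=(zx^\alpha x^{-q}c^q)^c=zx^\alpha c^q=x^{\sigma\tau},\\
c^{\tau\sigma\iota}&=(z^{-1}y^\alpha c^{1-q}x^{-1})^c=z^{-1}yc^{1-q}x^{-\alpha}=yc\,(zx^\alpha c^q)^{-1}=c^{\sigma\tau}.
\end{align*}
Applying $\theta$ to the first line gives $y^{\sigma\tau\iota^{-1}}=y^{\tau\sigma}$, which is the claim for $y$.

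\medskip
\emph{Step 3: the group $H$.} Form $K\rtimes\langle a\rangle$, where $a$ has infinite order and acts as $\sigma$. The identity $\sigma\tau=\tau\sigma\iota$ says precisely that $\tau$ extends to an automorphism of this group with $a\mapsto ac$. Let an element $b$ of infinite order act through this automorphism, and put
$$
E=(K\rtimes\langle a\rangle)\rtimes\langle b\rangle.
$$
Then $E/K\cong\Z^2$, and
\begin{equation}\label{relE}
[a,b]=c,\qquad a^c=ax,\qquad {}^cb=by,
\end{equation}
the last two being restatements of $c^a=cx^{-1}$ and $c^b=yc$. In particular, $E=\langle a,b\rangle$.

We have $[a^{n+1},b]=[a^n,b]^ac$. By (\ref{cq}) and the second identity of (\ref{ids}), induction on $n$ in both directions gives
$$
[a^n,b]=x^{\delta_n/q}c^n,\quad n\in\Z.
$$
The third identity of (\ref{ids}) says that $\delta_q=q^2+\alpha\delta$. Hence
$$
[a^q,b]=x^qz^\alpha c^q=zx^qc^q=[x,b].
$$
It follows that $a^qx^{-1}$ commutes with $b$. It also commutes with $a$, so it is central in~$E$. Interchanging $a,x,c,\sigma$ with $b,y,c^{-1},\tau$, the same argument shows that $b^qy^{-1}$ is central.

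The images of these two elements in $E/K\cong\Z^2$ are independent and generate a subgroup of index $q^2$. Therefore $K$ embeds in
$$
H=E/\langle a^qx^{-1},\,b^qy^{-1}\rangle
$$
with index $q^2$, and $|H|=q^2M^2|L|=|q|M^3$. In $H$ we have $x=a^q$ and $y=b^q$, so (\ref{relE}) turns into the defining relations of $G$. The element $a$ has order $|q|$ modulo $K$ and $a^q$ has order $M$, so $a$ has order $|q|M$. Finally, $z=a^\delta$, and parts (b) and (c) of Theorem \ref{order} were established in Steps 1 and 2.
\end{proof}

\begin{thebibliography}{MS}

\bibitem[M]{M} I. D. Macdonald, \emph{On a class of finitely presented groups},
Canad. J. Math. 14 (1962) 602--613.

\bibitem[MS]{MS} A. Montoya Ocampo and F. Szechtman, \emph{Structure of the Macdonald groups in one parameter},
arXiv:2302.07079.

\bibitem[PS]{PS} A. Previtali and F. Szechtman, \emph{A study of the Wamsley group and its Sylow subgroups},
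arXiv:2401.06585.

\bibitem[Sz]{Sz} F. Szechtman, \emph{Sylow subgroups of the Macdonald group on 2 parameters},
arXiv:2405.10356.

\end{thebibliography}
\end{document}
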